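\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\def\ep{\varepsilon}\def\p{\partial}\def\na{\nabla}\def\si{\sigma}\def\vr{\varrho}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cQ{\mathcal Q}\def\cR{\mathcal R}
\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\sB{\mathsf B}\def\sC{\mathsf C}\def\fc{\mathfrak c}\def\ff{\mathfrak f}
\def\bF{\mathbf F}\def\bG{\mathbf G}
\def\h{{1/2}}\def\dt{\frac{d}{dt}}

\title{A shorter proof of uniform regularity in the low Mach number and inviscid limits for the full Navier--Stokes system in domains with boundaries}
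\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a new proof of a theorem of C.~Sun on the non-isentropic Navier--Stokes system with Navier-slip boundary conditions, ill-prepared data and large temperature variation: the conormal regularity of the solution is uniform in the Mach, Reynolds and P\'eclet numbers. No Green function is used and the vorticity is not decomposed. Instead, vector fields adapted to the diffusion coefficient lead to one pointwise inequality, which gives both the $L^2$ and the $L^\infty$ bounds for the vorticity. The Reynolds and P\'eclet numbers only have to be comparable, and the initial velocity need not vanish on the boundary.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} low Mach number limit, conormal regularity, boundary layers, Bernstein's method.

\tableofcontents

\section{Introduction}
We study a viscous heat-conducting ideal gas in a domain $\Omega\subset\mathbb R^3$. With $D=\p_t+u\cdot\na$, its density $\rho$, velocity $u$ and temperature $\cT$ satisfy
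\begin{equation}\label{NS}
\begin{cases}
D\rho+\rho\div u=0,\\
\rho Du+\ep^{-2}\na P=\mu\div\cL u,\\
C_v\rho D\cT+P\div u=\kappa\Delta\cT+\ep^2\mu\,\cL u:\mathbb Su.
\end{cases}
\end{equation}
Here $P=R\rho\cT$, $\mathbb Su$ is the symmetric gradient, and $\cL u=2\lambda_1\mathbb Su+\lambda_2\div u\,\mathrm{Id}$. The constants $R,C_v,\lambda_1$ and $2\lambda_1+3\lambda_2$ are positive and fixed. The Mach number $\ep$, the inverse Reynolds number $\mu$ and the inverse P\'eclet number $\kappa$ vary in $(0,1]$. On $\p\Omega$ we impose
\begin{equation}\label{BC}
u\cdot n=0,\qquad \Pi(\mathbb Su\,n)+a\Pi u=0,\qquad \p_n\cT=0,
\end{equation}
where $n$ is the outer normal, $\Pi$ is the tangential projection and $a$ is a constant.

Bounds independent of $\ep$ for strong solutions go back to Klainerman and Majda \cite{KM}. For non-isentropic inviscid flows with ill-prepared data they are due to M\'etivier and Schochet \cite{MS} in the whole space, and to Alazard \cite{A05} in the presence of a wall. Alazard \cite{A06} also treated \eqref{NS} without boundary, uniformly in $(\ep,\mu,\kappa)$.

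With viscosity and a boundary, layers limit the number of normal derivatives that stay bounded. Masmoudi and Rousset \cite{MR12} dealt with this in the incompressible inviscid limit by using conormal spaces. Aydin and Kukavica \cite{AK} lowered the regularity required, and compressible versions were obtained in \cite{WXY,W}. Masmoudi, Rousset and Sun \cite{MRS} applied these spaces to the isentropic low Mach number limit with ill-prepared data. For \eqref{NS} with large temperature variation, well-prepared data are treated by Ju and Ou \cite{JO} under a vorticity-slip condition, and by Gu, Jiang, Ju and Ou \cite{GJJO} under the no-slip condition.

For ill-prepared data and the conditions \eqref{BC}, estimates uniform in all three parameters were established by Sun \cite{Sun}, assuming that the initial velocity vanishes on $\p\Omega$ and that
\begin{equation}\label{Pr}
\Big|\mu-\frac{\kappa}{C_v\gamma\lambda_1}\Big|\le C\mu\kappa^\h,\qquad \gamma=1+R/C_v .
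\end{equation}
We know of no other proof of this theorem. Our purpose is to give a simpler one, which also turns out to need fewer assumptions.

\subsection{Conormal Sobolev spaces and notations}
Fix an integer $m\ge7$. We assume that $\p\Omega$ is uniformly of class $C^{m+2}$, which covers bounded domains, exterior domains and the half-space. Choose $d\in C^{m+2}_b(\overline\Omega)$ equal to the distance to $\p\Omega$ in a collar of the boundary and bounded below by a positive constant outside it. Extend the normal by $n=-\na d$ and put
\[
\p_n=n\cdot\na,\qquad Z_0=\ep\p_t,\qquad Z_i=\p_i-n_i\p_n\ \ (i=1,2,3),\qquad Z_4=\Lambda=-d\,\p_n .
\]
The \emph{spatial} fields $Z_1,\dots,Z_4$ generate the vector fields tangent to $\p\Omega$, so the norms below are equivalent to those of \cite{Sun}. We write $Z^I$ for any product of $|I|$ of the fields $Z_0,\dots,Z_4$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. At a given time,
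\[
\|f\|_k=\sum_{|I|\le k}\|Z^If\|,\qquad |f|_k=\sum_{|I|\le k}\|Z^If\|_{L^\infty(\Omega)},
\]
and $\|f\|_{-1}=0$. The $L^p(0,T)$ norms of these quantities are denoted by $\|f\|_{p,k}$ and $|f|_{p,k}$. Finally $f^j=Z_0^jf$, and $\|f\|_{(k)}$ is defined like $\|f\|_k$ with spatial fields only.

\subsection{Main results}
Write $P=\bar Pe^{\ep\si}$ and $\cT=\bar\cT e^\theta$, with constants $\bar P,\bar\cT>0$. Put $c_v=C_v/R$, $c_p=c_v+1$ and $\rho_0=1/(R\cT)$. Then \eqref{NS} becomes
\begin{equation}\label{S}
\begin{cases}
\gamma^{-1}\ep D\si+\div u=Q/c_p,\\
\rho_0\,\ep Du+\na\si=\ep\mu P^{-1}\div\cL u,\\
c_vD\theta+\div u=Q,
\end{cases}
\qquad Q=P^{-1}\big(\kappa\Delta\cT+\ep^2\mu\,\cL u:\mathbb Su\big).
\end{equation}
With $U=(\si,u,\theta)$ and $V=(\ep\si,\ep u,\theta)$, define
\begin{align*}
\cE(t)={}&\|U\|_{m-1}+\|\na U\|_{m-2}+|\na(u,\theta)|_{m-5}\\
&+\mu^\h\big(\|\na V\|_{m-1}+|\na^2V|_{m-5}+\|\na^2\theta\|_{m-3}+\ep\|\na^2\si\|_{m-2}\big),\\
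\cD_T={}&\mu^\h\|\na(\si,u)\|_{2,m-1}+\mu^\h\|\na^2(\si,\ep^\h u,\theta)\|_{2,m-2}+\mu\|\na^2(\ep u,\theta)\|_{2,m-1}\\
&+\mu\|\na^3\theta\|_{2,m-3}+\mu^{3/2}\|\na^3\theta\|_{2,m-2},\\
\cF(t)={}&\mu\|\na^2V\|_{m-2}+\|\na^2\si\|_{m-3}+|(U,\mu\na\theta)|_{m-3}+|(\na\si,(\ep\mu)^\h\na u,\mu^\h\na\theta)|_{m-4},
\end{align*}
and $\cN_T=\sup_{[0,T]}\cE+\cD_T$. Time derivatives at $t=0$ are computed from \eqref{S}. We call the data \emph{compatible} if $u^j(0)\cdot n=0$ on $\p\Omega$ for $j\le m-1$, and $(u^j,\theta^j)(0)$ satisfies the Navier and Neumann conditions for $j\le m-2$.

\begin{thm}[Uniform estimates]\label{main}
For all $M,A_0\ge1$ there are $\ep_0,T_0,C>0$ with the following property. Let $0<\ep\le\ep_0$, and let $\mu,\kappa\in(0,1]$ satisfy $A_0^{-1}\le\kappa/\mu\le A_0$. For compatible data with $\cE(0)\le M$, the problem \eqref{S}, \eqref{BC} has a unique solution on $[0,T_0]$ such that
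\begin{equation}\label{bound}
\cN_{T_0}+\sup_{[0,T_0]}\cF+\mu^\h\|\na\div u\|_{2,m-2}\le C .
\end{equation}
\end{thm}

Let $A$ be the set of $(\mu,\kappa)\in(0,1]^2$ satisfying \eqref{Pr}. On $A$ the two parameters are comparable, and the norm of the data used in \cite{Sun} is equivalent to the value at $t=0$ of
\[
Y=\|U\|_{m-1}+\|(\na U,\p_t\theta)\|_{m-2}+|\na(u,\theta)|_{m-5}
+\mu^\h\big(\|\na V\|_{m-1}+|\na^2V|_{m-5}\big)+\ep\mu\|\na^2\si\|_{m-2}.
\]

\begin{cor}[The main theorem of \cite{Sun}]\label{cor}
Consider data that depend only on $\ep$, are compatible for all $(\mu,\kappa)\in A$, and satisfy $\sup\{Y:\ep\in(0,1],\ (\mu,\kappa)\in A\}<\infty$. Then there are $\ep_0,T_0,C>0$ such that for $\ep\le\ep_0$ and $(\mu,\kappa)\in A$ a unique solution satisfying \eqref{bound} exists on $[0,T_0]$.
\end{cor}

\begin{rmk}
The left side of \eqref{bound} dominates the whole norm $\cN^{\mu,\kappa}_{m,T_0}$ of \cite{Sun}. Up to exchanging $\mu$ and $\kappa$, the terms of that norm appear in \eqref{bound}, with the same or a larger weight and order, with two exceptions. These are $\mu^\h V$ in $L^\infty_t\underline H^m_{co}$ and $\ep\mu\na u$ in $L^2_t\underline H^m_{co}$. The norm $\underline H^m_{co}$ omits $Z_0^m$, so it is bounded by $\|f\|_{m-1}+\|\na f\|_{m-1}$, and both terms are covered.
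\end{rmk}

\begin{rmk}
Theorem \ref{main} requires neither \eqref{Pr} nor $u|_{t=0}=0$ on $\p\Omega$. No estimate of \cite{Sun} or \cite{MRS} is used in its proof. As in those papers, we rely on the standard local theory for fixed parameters, which is recalled in Lemma \ref{local}.
\end{rmk}

The theorem follows from an a priori estimate.

\begin{prop}\label{apriori}
There is $C_*=C_*(M,A_0)$ with the following property. For every $K$ there is $\delta>0$ such that any solution on $[0,T]$, as regular as in Lemma \ref{local}, with $\cE(0)\le M$, $\cN_T\le K$ and $T+\ep\le\delta$ satisfies $\cN_T\le C_*$.
\end{prop}

\subsection{Difficulties and strategies}
The main difficulty is the tangential vorticity. After a standard modification it solves
\begin{equation}\label{model}
Df-\nu b\Delta f=F+\nu^\h\div G,\qquad \nu\sim\mu,
\end{equation}
with boundary values that oscillate at frequency $1/\ep$. This creates a layer of width $(\ep\mu)^\h$, in which $\nu^\h\na f$ is not bounded in $L^2$. The coefficient $b$ depends on the temperature, so a tangential derivative $Z$ produces the commutator $\nu(Zb)\p_n^2f$, which an energy estimate cannot absorb. In \cite{Sun} this is handled by several successive splittings of $f$ and by Green functions with variable coefficients. The two extra hypotheses enter at that point.

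We remove the commutator instead. Since $[\p_n^2,\Lambda]=2\p_n^2$ near the boundary, the field
\[
Z+\frac{Zb}{2b}\Lambda
\]
commutes with $b\p_n^2$ up to harmless terms. This is in the spirit of Alinhac's good unknown \cite{Al}. The remaining field $\Lambda$ is treated by Bernstein's method. As a result, a sum $W$ of squares of conormal derivatives of $f$ satisfies one scalar differential inequality. Integrating it against a supersolution of the adjoint equation gives the $L^2$ bound, and the De Giorgi--Stampacchia iteration gives the $L^\infty$ bound. The same statement, Proposition \ref{TD}, yields the pointwise bounds on $\na\theta$, $\na^2\theta$ and $\na^2u$.

The other estimates follow the plan of \cite{MRS,Sun}, where the Leray projection is combined with a recursion on the number of time derivatives. The norms, and the use of a weighted momentum, come from \cite{Sun}. The entropy weight goes back to \cite{MS}. The variables $\vr$ and $w$ below are those of \cite{A06}, the corrected vorticity $\xi$ is modelled on \cite{MR12}, and $\tilde\si$ is the effective viscous flux \cite{H95}. We shorten this part in two ways. Vector fields are differentiated by Lie derivatives, which preserve gradients and boundary conditions, so no boundary integral has to be estimated in Sections \ref{sec3}--\ref{sec5}. And one interpolation replaces the two-tier iteration of \cite{Sun}.

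\subsection{Sketch of the uniform estimates}\leavevmode

$\bullet$ \textbf{Step 1} (Section \ref{sec3}). Energy estimates for $\na V$.

$\bullet$ \textbf{Step 2} (Section \ref{sec4}). Time derivatives of $(\si,u)$.

$\bullet$ \textbf{Step 3} (Section \ref{sec5}). The incompressible part of the weighted momentum, and $\mu^\h\|\na(\si,u)\|_{2,m-1}$.

$\bullet$ \textbf{Step 4} (Section \ref{sec6}). The remaining norms of $\theta$.

$\bullet$ \textbf{Step 5} (Section \ref{sec7}). The vorticity, and the unweighted norms of $(\si,u)$.

$\bullet$ \textbf{Step 6} (Section \ref{sec8}). Second derivatives of $u$ and $\si$.

\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{sec2} collects the product rules. The theorem and its corollary are proved in Section \ref{sec9}. Equation \eqref{model} is studied in the appendix, which depends only on Sections \ref{sec2} and \ref{sec3}.

\smallskip
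\noindent\textbf{Further notations.} Outside Section \ref{sec9} we assume the hypotheses of Proposition \ref{apriori}. Constants $C$ depend only on the fixed quantities and on $A_0$. Constants $C_0$ may also depend on $M$, and constants $C_K$ on $M$ and $K$. A quantity is
\begin{itemize}
\item \emph{bounded} if it is at most $C_K$;
\item \emph{small}, written $o(1)$, if for fixed $K$ it tends to $0$ uniformly as $T+\ep\to0$;
\item \emph{controlled} if it is at most $C_0$ once $T+\ep\le\delta(K)$.
\end{itemize}
Small quantities are controlled, and a quantity bounded in $L^q_t$ is small in $L^p_t$ for $p<q$. We must show that $\cN_T$ is controlled.

A \emph{fixed coefficient} is a function of $x$ built from $d$ and its derivatives; no formula uses more than $m+2$ derivatives of $d$. We write $O(g)$ for a linear combination of the components of $g$ with fixed coefficients.

\section{Preliminary bounds}\label{sec2}
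Put $\vr=\ep\si-\theta$, $b=1/\rho$, $\omega=\curl u$ and $\lambda=2\lambda_1+\lambda_2>0$. We shall also use the equations in the form
\begin{gather}
D\vr+\div u=0,\qquad Q=\frac\kappa R\,b\Delta\theta+H,\label{mass}\\
\rho\,\ep Du+\na\tilde\si+\ep\mu\lambda_1\curl\omega=0,\qquad \tilde\si=\frac{P-\bar P}\ep-\ep\mu\lambda\div u.\label{mom}
\end{gather}
Here $H$ is a quadratic form in $\mu^\h\na V$ whose coefficients are smooth in $(\ep\si,\theta)$. The Navier condition expresses $\omega\times n$ on $\p\Omega$ linearly in terms of $u$. Hence there is a matrix $\cB\in C^m_b(\overline\Omega)$ of fixed coefficients such that
\[
\xi=\omega-\cB u\quad\text{satisfies}\quad \xi\times n=0\ \text{ on }\p\Omega .
\]

\subsection{Conormal calculus}
We have $[Z,\na]=O(\na)$, and $[Z,Z']$ is a combination of spatial fields. From $\p_i=Z_i+n_i\p_n$ we get, with spatial $Z$ only,
\begin{equation}\label{alg}
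\na^2f=n\otimes n\,\Delta f+O(Z\na f),\qquad \p_nu=\omega\times n+n\div u+O(Zu),
\end{equation}
and $u\cdot\na=\sum_{i=1}^4\fc_iZ_i$ with $\fc=(u,-u\cdot n/d)$. In the collar, $\fc_4$ is an average of $\p_n(u\cdot n)$ along normal segments. Hardy's inequality and \eqref{alg} therefore give
\begin{equation}\label{hardy}
\|\fc\|_k\le C\|(u,Z_1u,\dots,Z_4u,\div u)\|_k,\quad\text{and likewise for }|\cdot|_k .
\end{equation}
The anisotropic Sobolev inequality $|f|_0^2\le C(\|\na f\|_{(1)}+\|f\|_{(2)})\|f\|_{(2)}$, see \cite{MR17}, implies
\begin{equation}\label{sob}
|f|_k^2\le C\big(\|\na f\|_{k+1}+\|f\|_{k+2}\big)\|f\|_{k+2},\qquad |f|_k\le C\big(\|\na f\|_{k+1}+\|f\|_k\big).
\end{equation}

For a spatial field $Z$ and a vector field $v$, the Lie derivatives of $v$ as a one-form and as a flux are
\[
(Z_\flat v)_i=Zv_i+\sum_kv_k\p_iZ^{(k)},\qquad Z_\sharp v=Zv-v\cdot\na Z+v\div Z,
\]
where $Z^{(k)}$ are the components of $Z$. For $Z=Z_0$ both mean $Z_0$. The products $Z^I_\flat$ and $Z_\sharp^I$ equal $Z^I$ up to conormal terms of lower order, and
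\begin{equation}\label{lie}
Z_\flat\na q=\na Zq,\qquad \curl Z_\flat v=Z_\sharp\curl v,\qquad \div Z_\sharp v=\div(Z\div v).
\end{equation}
The last formula is for spatial $Z$; the field $Z_0$ commutes with $\div$. Moreover, $Z_\flat$ preserves the boundary condition $v\times n=0$, and $Z_\sharp$ preserves $v\cdot n=0$. Fields satisfying the latter are called \emph{tangent}.

We use the classical inequality \cite{Sch}
\begin{equation}\label{hodge}
\|v\|_{H^s}\le C\big(\|(\div v,\curl v)\|_{H^{s-1}}+\|v\|\big),
\end{equation}
valid for $s=1,2$ if $v$ is tangent, and for $s=1$ if $v\times n=0$ on $\p\Omega$. Applying it to $Z_\sharp^Iv$ and arguing by induction, we see that for tangent $v$ it also holds with $\|\cdot\|_k$ or $\|\cdot\|_{(k)}$ in place of the underlying $L^2$ norm.

\subsection{Product rules}
We introduce three classes of functions:
\begin{align*}
g\in\sB&\iff \|g\|_{\infty,m-2}+|g|_{\infty,m-5}\text{ is bounded},\\
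g\in\sB^+&\iff g\in\sB\text{ and }\mu^\h\|g\|_{2,m-1}\text{ is bounded},\\
g\in\sC&\iff g\in\sB^+\text{ and }|g|_{4,m-4}\text{ is bounded}.
\end{align*}
Additive constants are ignored in coefficients such as $\rho$. Since $m\ge7$, if two factors share at most $m-2$ derivatives, one of them carries at most $m-5$. If they share $m-1$, the only further possibility is that both carry $m-4$. This gives the first rule.

\smallskip
\noindent\textbf{(R1)} $\sB$ and $\sC$ are algebras. If $g,h\in\sB^+$ and $\mu^\h|g|_{2,m-4}$ is bounded, then $gh\in\sB^+$.
\smallskip

By \eqref{sob}, $\|U\|_{m-1}+|U|_{m-3}$ is bounded. Leibniz's formula gives the second rule.

\smallskip
\noindent\textbf{(R2)} If $e$ is a smooth function of $(\ep\si,U)$ and $|I|\le m-1$, then $\|[Z^I,e]g\|\le C_K(\|g\|_{|I|-1}+|g|_1)$.

\begin{lem}\label{classes}
(a) The following functions belong to $\sB$:
\[
U,\quad ZU,\quad \na U,\quad \fc,\quad \p_t\theta,\quad \p_t\vr,\quad Q,\quad \mu\na^2V,\quad \ep\mu^\h\na^2\si .
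\]
At each time, their norms $\|\cdot\|_{m-2}+|\cdot|_{m-5}$, and also $\cF(t)$, are bounded by a function of $\cE(t)$.

(b) The following quantities are bounded:
\begin{gather*}
\|H\|_{\infty,m-1},\quad \|Q\|_{2,m-1},\quad \|\na(Q,\div u)\|_{2,m-3},\quad \mu^\h\|\na(Q,\div u)\|_{2,m-2},\\
\|\na(\ep D\si)\|_{\infty,m-3},\quad |\na(\ep D\si)|_{\infty,m-5}.
\end{gather*}

(c) The functions $\na U$ and $\mu\na^2(\ep u,\theta)$ belong to $\sB^+$. The functions $U$, $\ep DU$, $\div u$, $D\theta$, $\fc$, $\mu^\h\na V$ and $\mu\na^2\theta$ belong to $\sC$.
\end{lem}

\begin{proof}
(a) We argue at a fixed time and use (R1) throughout. The claim for $Z U$, $\na(u,\theta)$ and $\fc$ follows from \eqref{sob} and \eqref{hardy}. The second equation of \eqref{S} bounds $|\na\si|_{m-5}$. The first equation then gives $Q\in\sB$, and the third gives $\p_t\theta\in\sB$. Next, \eqref{mass} gives $\p_t\vr,\mu\Delta\theta\in\sB$, so $\mu\na^2\theta\in\sB$ by \eqref{alg}. Also by \eqref{alg},
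\[
\div\cL u=\big(\lambda_1+(\lambda_1+\lambda_2)n\otimes n\big)\Delta u+O(Z\na u).
\]
The matrix is invertible, so the momentum equation yields $\ep\mu\na^2u\in\sB$.

Now take the divergence of \eqref{mom} and use $\div u=-D\vr$. We get
\begin{equation}\label{damp}
\ep\mu\lambda D\Delta\vr+P\Delta\si+\rho\,\ep D\div u=\Sigma,
\end{equation}
where
\[
-\Sigma=\ep P|\na\si|^2+\ep\mu\lambda(2\na u:\na^2\vr+\Delta u\cdot\na\vr)+\ep\rho\operatorname{tr}(\na u)^2+\na\rho\cdot\ep Du\ \in\sB .
\]
Since $\ep D=Z_0+\ep\sum\fc_iZ_i$, we have
\begin{equation}\label{epD}
\|\ep Dg\|_{m-3}\le C_K\quad(g\in\sB),\qquad |\ep Dg|_k\le C_K|g|_{k+1}\quad(k\le m-5).
\end{equation}
Thus \eqref{damp} bounds $\|\Delta\si\|_{m-3}$, and \eqref{alg} bounds $\|\na^2\si\|_{m-3}$. The pointwise norms in $\cF$ follow from \eqref{sob}.

(b) The bound for $H$ holds because $\mu^\h(\|\na V\|_{m-1}+|\na V|_{m-4})$ is bounded. The bound for $Q$ then follows from (R2). Modulo $\sB$, $\na Q$ is a multiple of $\mu b\na\Delta\theta$. Both $|b|_{m-3}$ and $\mu^\h|b|_{m-2}$ are bounded by \eqref{sob}, which gives the bounds for $\na Q$. Modulo $\sB$ again, $\na(\ep D\si)=\ep D\na\si$, to which \eqref{epD} applies. Moreover,
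\begin{equation}\label{Dsig}
\mu^\h\na(\ep D\si)-\mu^\h Z_0\na\si\in\sB .
\end{equation}
The first equation of \eqref{S} now gives the bounds for $\na\div u$.

(c) By \eqref{sob}, a function $g\in\sB$ with $\|\na g\|_{2,m-3}$ bounded has $|g|_{4,m-4}$ bounded. This applies to $\div u$, $Q$ and $\mu\na^2\theta$. The rest follows from the definition of $\cN_T$, from \eqref{hardy} and from \eqref{S}.
\end{proof}

Put $\chi_I=1$ if $|I|\le m-2$ and $\chi_I=\mu^\h$ if $|I|=m-1$. Given $I$, the symbol $\cR$ denotes any function such that $\chi_I\cR$ is bounded in $L^2_tL^2$. For instance, $Z^Ig=\cR$ if $g\in\sB^+$. The last rule concerns the transport operator.

\smallskip
\noindent\textbf{(R3)} Let $g\in\sB$. If $|I|\le m-2$, then $[Z^I,D]g$ is bounded in $L^4_tL^2$. If in addition $\mu^\h(\|g\|_{\infty,m-1}+|g|_{\infty,m-4})$ is bounded, as it is for $g=\na V$, then $[Z^I,D]g=\cR$ for $|I|=m-1$.
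\smallskip

Indeed, the commutator is a sum of terms $Z^J\fc\,Z^{J'}g$ with $|J|,|J'|\le|I|$ and $|J|+|J'|\le|I|+1$. If $|J|\le m-4$, put the first factor in $L^4_tL^\infty$. Otherwise $|J'|\le m-5$ and we put the second factor in $L^\infty$. The only exception is $|I|=m-1$, $|J|\le m-2$, $|J'|=m-4$, where we use $\mu^\h|g|_{m-4}$.

Finally, $\p_t\theta\in\sB$, so $|\theta|_{\infty,0}$ is controlled, while $\ep\si$ is small. Hence $\rho$, $P$, $\cT$ and their inverses are controlled in $L^\infty$.

\section{Highest order estimates}\label{sec3}
\begin{prop}\label{high}
The following quantities are controlled:
\begin{gather}
\|\na\theta\|_{\infty,m-2},\quad \mu^\h\|\na V\|_{\infty,m-1},\quad \mu^\h\|\na^2(\ep^\h u,\theta)\|_{2,m-2},\quad \mu\|\na^2(\ep u,\theta)\|_{2,m-1},\label{h1}\\
\|\theta\|_{\infty,m-1},\quad |\theta|_{\infty,m-3},\quad \mu^\h|b|_{\infty,m-2},\quad \|(Q,\mu\Delta\cT)\|_{2,m-1}.\label{h2}
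\end{gather}
\end{prop}

\begin{proof}
Let $|I|\le m-1$.

\emph{The curl.} We have
\begin{equation}\label{E}
\curl(\rho\,\ep Du)=\rho\,\ep D\xi+E,\qquad E=\na\rho\times\ep Du+\ep\rho(\omega\div u-\omega\cdot\na u)+\rho\,\ep D(\cB u).
\end{equation}
By (R1), $E\in\sB^+$. Put $\xi_I=Z^I_\flat\xi$. By (R2) and (R3), $Z_\sharp^I\curl(\rho\,\ep Du)=\rho\,\ep D\xi_I+\cR$.

Apply $Z_\flat^I$ to \eqref{mom} and test with $\curl\xi_I$. Because $\xi_I\times n=0$ on $\p\Omega$, there is no boundary term and the gradient drops out. Using \eqref{lie} and the continuity equation, we obtain
\[
\frac\ep2\dt\int\rho|\xi_I|^2+\ep\mu\lambda_1\|\curl\xi_I\|^2\le\|\cR\|\,\|\xi_I\|+C\ep\mu\,y_I\|\curl\xi_I\|,
\]
where $y_I=\|\na\omega\|_{|I|-1}+\|(u,\na u)\|_{|I|}$. Since $\div\xi=-\div(\cB u)$, \eqref{hodge} gives $\|\na Z^I\omega\|\le C(\|\curl\xi_I\|+y_I)$.

For $|I|\le m-2$ the time integral of $\|\cR\|\|\xi_I\|$ is small, and we conclude by induction on $|I|$. For $|I|=m-1$ we multiply the inequality by $\ep\mu$, after which the contributions of $\cR$ and $y_I$ are small. Thus
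\begin{equation}\label{curl}
(\ep\mu)^\h\|\na\omega\|_{2,m-2}+\ep\mu^\h\|\omega\|_{\infty,m-1}+\ep\mu\|\na\omega\|_{2,m-1}\le C_0 .
\end{equation}

\emph{The divergence and the temperature.} Put $g=Z^I_\sharp\na\vr$, $h=Z_\sharp^I\na\theta$ and $q=Z^I\div u$. The field $h$ is tangent, and $\chi_I(g,h)$ is bounded in $L^\infty_tL^2$. By (R1), (R3) and Lemma \ref{classes}(b),
\begin{equation}\label{gh}
Dg+\na q=\cR,\qquad c_vDh+\na q-\na Z^IQ=\cR .
\end{equation}
Below, $\simeq$ means equality up to terms whose integral over $[0,t]$, multiplied by $\chi_I^2$, is small. Test \eqref{gh} with $(g,h)$ and use $g+h=\ep Z^I_\sharp\na\si$:
\begin{equation}\label{en}
\frac12\dt\big(\|g\|^2+c_v\|h\|^2\big)+\int Z^IQ\,\div h+\ep\int\na q\cdot Z_\sharp^I\na\si\simeq0 .
\end{equation}
By \eqref{lie}, $\div h=Z^I\Delta\theta+O(Z^J\Delta\theta)$ with $|J|<|I|$. The quantities $\chi_I\mu^\h(\|\Delta\theta\|_{|I|-1}+|\Delta\theta|_1)$ and $\chi_I\mu^{-1/2}\|Z^IH\|$ are bounded at each time. So (R2) gives
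\[
\int Z^IQ\,\div h\simeq\frac\kappa R\int b\,|Z^I\Delta\theta|^2 .
\]

In the last integral of \eqref{en} we substitute
\[
\na\si=\ep\mu P^{-1}(\lambda\na\div u-\lambda_1\curl\omega)-\ep\rho_0X+\ep\rho_0(u\cdot\na n\cdot u)n,
\]
where $X=Du+(u\cdot\na n\cdot u)n$ is tangent. We treat the three terms in turn.

The quantity $\chi_I\ep\mu^\h(\|\na^2u\|_{|I|-1}+|\na^2u|_1)$ is small in $L^2_t$. By (R2), the first term therefore contributes, up to $\simeq$, at least
\[
C_0^{-1}\ep^2\mu\|\na q\|^2-C_0\ep^2\mu\|\na\omega\|_{|I|}^2 .
\]

For the second term we integrate by parts. We have $\ep\div(\rho_0X)-\rho_0\,\ep D\div u\in\sB^+$, so \eqref{lie}, (R2) and (R3) give
\[
-\ep^2\int\na q\cdot Z_\sharp^I(\rho_0X)=\ep\int q\,(\rho_0\,\ep Dq+\cR)\simeq\frac{\ep^2}2\dt\int\rho_0q^2 .
\]

The third term contributes $\ep^2\int\na q\cdot\Phi$, with $\Phi=Z_\sharp^I(\rho_0(u\cdot\na n\cdot u)n)$. Here $\Phi$ is bounded in $L^\infty_tL^2$, and $\ep D\Phi=\cR$ because $\ep DU\in\sC$. Replacing $\na q$ by $-Dg+\cR$ and integrating $D$ by parts, we see that this term is $\simeq0$.

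Multiply \eqref{en} by $\chi_I^2$, integrate in time and use \eqref{curl}. This controls $\chi_I(g,h,\ep q)$ in $L^\infty_tL^2$, and $\chi_I\mu^\h(Z^I\Delta\theta,\ep\na q)$ in $L^2_tL^2$. By Lemma \ref{classes}(b), $(\ep\mu)^\h\|\na\div u\|_{2,m-2}$ is small. Now \eqref{h1} follows from \eqref{hodge}, applied to $u$ and to $\na\theta$.

Since $\p_t\theta\in\sB$, the norm $\|\theta\|_{\infty,m-2}$ is controlled and $\|\theta^{m-1}\|$ is small. Together with \eqref{h1} and \eqref{sob}, this controls the first three quantities in \eqref{h2}. The last one follows from \eqref{h1}, (R2) and the bound for $H$.
\end{proof}

From now on, (R2) holds with $C_0$ in place of $C_K$ when $e$ depends only on $(\ep\si,\theta)$. For such $e$ we also have $Z_0e\in\ep\sB$, and therefore
\begin{equation}\label{mult}
\|(eg)^j\|_{(l)}\le C_0\big(\|g^j\|_{(l)}+|g|_1\big)+o(1)\qquad(g\in\sB,\ j+l\le m-2).
\end{equation}

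\section{Uniform estimates for the time derivatives}\label{sec4}
\begin{prop}\label{time}
For $j\le m-1$, the function $(\si^j,u^j)$ is controlled in $L^\infty_tL^2$, and $\mu^\h\na(\si^j,u^j)$ is controlled in $L^2_tL^2$.
\end{prop}

\begin{proof}
Put $\kappa'=\kappa/(c_p\bar P)$ and $w=u-\kappa'\na\cT$, which is tangent. Since $(P^{-1}-\bar P^{-1})/\ep$ is a smooth function of $(\ep\si,\si)$, \eqref{S} gives
\begin{equation}\label{tj}
\frac1\gamma D\si^j+\frac{\div w^j}\ep=F_1,\qquad \rho_0Du^j+\frac{\na\si^j}\ep-\frac\mu{\bar P}\div\cL u^j=F_2,
\end{equation}
with $F_1,F_2$ bounded in $L^2_tL^2$. The only commutator that could be singular is $[Z_0^j,\rho_0]\p_tu$. It is a sum of products $Z_0^i\p_t\rho_0\,Z_0^{j-1-i}Z_0u$, and (R1) applies to these.

Test \eqref{tj} with $(\si^j,w^j)$; the singular terms cancel. In this proof $\simeq$ means equality up to terms with small time integral. Writing $\omega=\xi+\cB u$ and using $\curl w^j=\omega^j$, we find
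\[
-\mu\int\div\cL u^j\cdot w^j\simeq\mu\lambda_1\|\omega^j\|^2+\mu\lambda\int\div u^j\,(\div u^j-\kappa'\Delta\cT^j).
\]
Next,
\[
\int\rho_0Du^j\cdot w^j\simeq\frac12\dt\int\rho_0|w^j|^2+\kappa'\int\rho_0D\na\cT^j\cdot w^j .
\]
By (R1) and (R3), $\mu^\h(D\na\cT^j-\na(D\cT)^j)$ is bounded in $L^2_tL^2$. By (R2), $(D\cT)^j-\cT(Q^j-\div u^j)/c_v$ is bounded in $L^\infty_tL^2$. An integration by parts therefore gives
\[
\kappa'\int\rho_0D\na\cT^j\cdot w^j\simeq\frac{\kappa'}{Rc_v}\int(\div u^j-Q^j)(\div u^j-\kappa'\Delta\cT^j).
\]
In both formulas $|\div u^j|^2$ has a positive coefficient, and $(Q^j,\kappa'\Delta\cT^j)$ is controlled in $L^2_tL^2$ by \eqref{h2}. This controls $(\si^j,w^j)$ in $L_t^\infty L^2$ and, by \eqref{hodge}, $\mu^\h\na u^j$ in $L^2_tL^2$. Since $\mu\na\cT^j=\mu\cT\na\theta^j+o(1)$ in $L^\infty_tL^2$, \eqref{h1} then controls $u^j$.

For the pressure, \eqref{S} and Proposition \ref{high} give
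\begin{equation}\label{ac}
\na\si+\rho_0Z_0u=F_3,\qquad \div u+\gamma^{-1}Z_0\si=F_4,\qquad \mu^\h\|(F_3,F_4)\|_{2,m-1}\le C_0 .
\end{equation}
Apply $Z_0^j$ to the first equation, test with $\mu\na\si^j$, and integrate by parts in time and in space. This yields
\[
\mu\int_0^T\|\na\si^j\|^2=\mu\iint F_3^j\cdot\na\si^j-\ep\mu\Big[\int\rho_0u^j\cdot\na\si^j\Big]_0^T-\mu\iint\div(\rho_0u^j)\,Z_0\si^j+o(1).
\]
The bracket term is controlled by \eqref{h1}. The last integral is controlled by the second equation of \eqref{ac} and the bound for $\mu^\h\na u^j$. Young's inequality concludes the proof.
\end{proof}

\section{Uniform estimates for the incompressible part}\label{sec5}
Put $\phi=P^{-1/\gamma}$, $r=\rho\phi$ and $\alpha=ru$. Then $r=\bar r\exp(\ep\si/c_p-\theta)$ for a constant $\bar r$, and $Dr=-rQ/c_p$. Since $\phi\na P$ is a gradient, multiplying the momentum equation by $\phi$ gives
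\begin{equation}\label{alpha}
D\alpha+\na\pi+\bar\nu\curl\omega=\ff,\qquad \ff=-\frac{Q}{c_p}\alpha-\mu\lambda\div u\,\na\phi-\mu\lambda_1(\phi-\bar\phi)\curl\omega .
\end{equation}
Here $\pi$ is a scalar, $\bar\phi=\bar P^{-1/\gamma}$ and $\bar\nu=\mu\lambda_1\bar\phi$. By Lemma \ref{classes}, $\|\ff\|_{2,m-1}$ is bounded. Let $\mathbb P$ be the Leray projection, that is, the orthogonal projection of $L^2$ onto tangent divergence-free fields.

\begin{prop}\label{inc}
For $|I|\le m-1$, the field $v=\mathbb PZ^I_\flat\alpha$ is controlled in $L^\infty_tL^2$. Moreover, $\mu^\h\|\na(\si,u)\|_{2,m-1}$ is controlled.
\end{prop}

\begin{proof}
Write $\alpha_I=Z_\flat^I\alpha=v+\na q$. Apply $Z_\flat^I$ to \eqref{alpha} and test with $v$; the pressure disappears by \eqref{lie}. We use $\simeq$ as in Section \ref{sec4}.

By (R2), $Z_\flat^ID\alpha-D\alpha_I$ is bounded in $L^\infty_tL^2$. Since $u\cdot\na\na q=\na(u\cdot\na q)-\sum_k\p_kq\,\na u_k$, it follows that
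\[
\int Z_\flat^ID\alpha\cdot v\simeq\frac12\dt\|v\|^2 .
\]

In the viscous term, the contribution of $\curl(\cB u)$ is $\simeq0$. By \eqref{lie},
\[
Z_\flat^I\curl\xi=\curl\xi_I+\sum_{|J|<|I|}c_J\curl\xi_J
\]
with matrices $c_J$ of fixed coefficients. All the $\xi_J$ satisfy $\xi_J\times n=0$, so each curl can be moved to the other factor without a boundary term. By \eqref{hodge}, $\mu^\h\na v$ is bounded in $L^2_tL^2$, so the sum over $J$ contributes $\simeq0$. Finally, $\curl v=Z^I_\sharp(r\omega+\na r\times u)$. Hence both $\mu^\h(\curl v-rZ^I\omega)$ and $\xi_I-Z^I\omega$ are bounded in $L^\infty_tL^2$. We arrive at
\[
\frac12\dt\|v\|^2+\bar\nu\int r|Z^I\omega|^2\simeq0,
\]
which controls $v$ and $\mu^\h\|\omega\|_{2,m-1}$.

Let $a_j$ be the $L^2_t$ norm of $\mu^\h\|\na(\si^j,u^j)\|_{(m-1-j)}$. By Proposition \ref{time}, $a_{m-1}\le C_0$. For $j\le m-2$, \eqref{ac} and (R2) bound the $L^2_t$ norm of $\mu^\h\|(\na\si^j,\div u^j)\|_{(m-1-j)}$ by $C_0(1+a_{j+1})$. With \eqref{hodge} and the bound for $\omega$, this gives $a_j\le C_0(1+a_{j+1})$. So all the $a_j$ are controlled.
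\end{proof}

\section{Uniform estimates for \texorpdfstring{$\theta$}{theta}}\label{sec6}
\begin{prop}\label{theta}
The following quantities are controlled:
\begin{gather*}
\mu^\h\|\na^2\theta\|_{\infty,m-3},\quad \mu\|\na^2\theta\|_{\infty,m-2},\quad \mu\|\na^3\theta\|_{2,m-3},\quad \mu^{3/2}\|\na^3\theta\|_{2,m-2},\\
\mu^\h|\na\theta|_{\infty,m-4},\quad |(\na\theta,\mu^\h\na^2\theta)|_{\infty,m-5}.
\end{gather*}
In particular, $\na r$ and $Q$ are controlled in the norm of $\sB$.
\end{prop}

\begin{proof}
With $\nu=\kappa/(Rc_p)$ we have $D\theta-\nu b\Delta\theta=(\ep D\si+H)/c_p$. Hence $\eta=\p_n\theta$ satisfies
\begin{equation}\label{eta}
D\eta-\nu b\Delta\eta=F,\qquad \eta|_{\p\Omega}=0,\qquad F-\p_n(\ep D\si)/c_p\in\sB .
\end{equation}
By Lemma \ref{classes}(b), $\|F\|_{\infty,m-3}+|F|_{\infty,m-5}$ is bounded. By \eqref{Dsig} and Proposition \ref{inc}, $\mu^\h\|F\|_{2,m-2}$ is controlled.

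For $|I|\le m-2$, the function $\eta_I=Z^I\eta$ vanishes on $\p\Omega$, and so does $D\eta_I$. Test its equation with $-\mu\Delta\eta_I$. Gronwall's lemma and $H^2$ regularity for the Dirichlet Laplacian give
\[
\mu^\h\|\na\eta_I\|_{L^\infty_tL^2}+\mu\|\na^2\eta_I\|_{L^2_tL^2}\le C_0\big(\mu^\h\|\na\eta_I(0)\|+\|S_I\|_{L^2_tL^2}\big)+o(1),
\]
where $S_I=Z^IF-[Z^I,D]\eta+\nu[Z^I,b\Delta]\eta$. The middle term of $S_I$ is small in $L^2_tL^2$ by (R3).

If $|I|\le m-3$, the first term is small too. Since $|b|_{m-3}\le C_0$, the last one is at most $C_0\mu\|(\na^2\eta,\na\eta)\|_{|I|-1}$, and we conclude by induction. If $|I|=m-2$, we multiply the inequality by $\mu^\h$. By \eqref{h2}, the last term is then at most $C_0\mu\|(\na^2\eta,\na\eta)\|_{m-3}$, which has just been controlled in $L^2_t$.

Because $\p_i\theta=Z_i\theta+n_i\eta$, these bounds and \eqref{h1} control the first four quantities. The fifth follows from \eqref{sob}. Proposition \ref{TD}(i) and (iv), applied to \eqref{eta}, control $|(\eta,\mu^\h\p_n\eta)|_{\infty,m-5}$. The other components of $\na\theta$ and $\mu^\h\na^2\theta$ are bounded by $|\theta|_{m-4}$ and $\mu^\h|\na\theta|_{m-4}$.
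\end{proof}

\section{Uniform estimates for the gradient of the velocity}\label{sec7}
\begin{prop}\label{grad}
The quantity
\[
\mathcal X=\|(\si,u)\|_{\infty,m-1}+\|\na(\si,u)\|_{\infty,m-2}+|\na u|_{\infty,m-5}
\]
is controlled.
\end{prop}

\begin{proof}
Put $\cU=\|(\si,u)\|_{\infty,m-2}+|(\si,u)|_{\infty,m-4}$. Integrating the spatial fields by parts gives, for every $\tau>0$,
\[
\|g\|_{m-2}\le\tau\|g\|_{m-1}+C_\tau\sum_{j\le m-2}\|g^j\| .
\]
With \eqref{sob} and Proposition \ref{time}, this yields $\cU\le\tau\mathcal X+C_\tau C_0$. It is therefore enough to prove that $\mathcal X\le C_0(1+\cU)$.

\emph{The vorticity.} Let $\zeta=\curl\alpha=r\omega+\na r\times u$. The curl of \eqref{alpha} is
\[
D\zeta-\bar\nu\Delta\omega=\curl\ff-\sum_k\na u_k\times\p_k\alpha .
\]
Put $\nu=\bar\nu/\bar r$ and $\omega'=\omega-\bar r^{-1}e^\theta\zeta=(r^{-1}-\bar r^{-1}e^\theta)\zeta-\na\log r\times u$. Then
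\[
\bar\nu\Delta\omega=\nu e^\theta\Delta\zeta+2\nu\div(\zeta\otimes\na e^\theta)-\nu\zeta\Delta e^\theta+\bar\nu\div\na\omega' .
\]
Note that $r^{-1}-\bar r^{-1}e^\theta\in\ep\sB$, and that $[\Delta,n\times]\zeta=2\sum_k\p_k(\p_kn\times\zeta)-\Delta n\times\zeta$. It follows that $f=n\times\zeta\in\sB$ solves
\[
Df-\nu e^\theta\Delta f=F+\nu^\h\div G,\qquad F\in\sB .
\]
By the formulas for $\ff$ and $\omega'$, $G$ is a sum of terms of three kinds:
\begin{itemize}
\item elements of $\sB$;
\item products of an element of $\sB$ and $\ep\mu^\h\na^2u$;
\item products $e\,u\,\mu^\h\na^2\theta$, where $e$ is a fixed coefficient times a smooth function of $(\ep\si,\theta)$.
\end{itemize}
Thus $|G|_{\infty,m-5}$ is bounded. The first two kinds are small in $\|\cdot\|_{2,m-2}$. For the third, (R2) and \eqref{h1} apply, and we get $\|G\|_{2,m-2}\le C_0\,\cU+o(1)$.

Since $u\cdot n=\p_n\theta=0$ on $\p\Omega$, the boundary value of $f$ is that of
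\[
g=r\,n\times\cB u-c_p^{-1}r\,\ep\p_n\si\,u .
\]
We have $|g|_{\infty,m-5}\le C_0\,\cU+o(1)$, and both $g$ and $\mu^\h\na g$ belong to $\sB$. By the trace inequality $\|g\|^2_{L^2(\p\Omega)}\le C\|g\|\,\|g\|_{H^1}$, the functions $\mu^{1/4}Z^If$ with $|I|\le m-2$ are bounded in $L^\infty_tL^2(\p\Omega)$. Proposition \ref{TD}(i), followed by (iii), now gives
\[
|f|_{\infty,m-5}+\|f\|_{\infty,m-2}\le C_0(1+\cU).
\]
The same bound holds for $n\times\omega=r^{-1}(f-n\times(\na r\times u))$, since $\na r$ is controlled in $\sB$.

\emph{The recursion.} Let $x_j=\sup_t\|(\si^j,u^j)\|_{(m-1-j)}$, so that $x_{m-1}\le C_0$. Fix $j\le m-2$ and put $l=m-2-j$. The first equation of \eqref{S} and Proposition \ref{theta} give
\begin{equation}\label{r1}
\|\div u^j\|_{(l)}\le C_0(1+x_{j+1}),\qquad |\div u|_{m-5}\le C_0(1+\cU).
\end{equation}

For the pressure, write \eqref{mom} as
\[
\na\tilde\si^j+\ep\mu\lambda_1\curl\xi^j=\Theta,\qquad \Theta=-(\rho\,\ep Du)^j-\ep\mu\lambda_1\curl(\cB u^j).
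\]
Apply $Z_\flat^J$ with spatial fields and $|J|\le l$. The left side becomes $\na Z^J\tilde\si^j+\ep\mu\lambda_1\curl Z^J_\flat\xi^j$, plus derivatives of $\ep\mu\curl\xi^j$ of lower order. The two principal terms are orthogonal in $L^2$. By induction on $|J|$ and \eqref{mult},
\[
\|\na\tilde\si^j\|_{(l)}\le C\|\Theta\|_{(l)}\le C_0(1+\cU+x_{j+1}).
\]
Now $\bar P\na\si-\na\tilde\si-\ep\mu\lambda\na\div u\in\ep\sB$. Also $\ep\mu\na\div u=-\mu Z_0\na\vr-\ep\mu\na(u\cdot\na\vr)$ is controlled in $\|\cdot\|_{m-2}$ by \eqref{h1}. Hence
\begin{equation}\label{r2}
\|\na\si^j\|_{(l)}\le C_0(1+\cU+x_{j+1}).
\end{equation}

For the velocity, let $Z^I=ZZ^JZ_0^j$, where $Z$ and $Z^J$ are spatial and $|J|\le l$. The field $\beta=Z_\sharp^J\alpha^j$ is tangent. By \eqref{lie}, $Z_\sharp\beta-Z\div\beta$ is tangent and divergence-free. Therefore
\[
\|(1-\mathbb P)Z^I_\sharp\alpha\|\le C\|\div\beta\|\le C\|(r\div u+u\cdot\na r)^j\|_{(l)}\le C_0(1+\cU+x_{j+1}),
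\]
by \eqref{mult}, \eqref{r1} and (R1). The fields $Z_\sharp^I\alpha$, $Z_\flat^I\alpha$ and $rZ^Iu$ differ by at most $C_0\,\cU$ in $L^2$, by (R2). Moreover, $\mathbb PZ^I_\flat\alpha$ is controlled by Proposition \ref{inc}. Together with \eqref{r2}, this gives $x_j\le C_0(1+\cU+x_{j+1})$.

Thus $x_j\le C_0(1+\cU)$ for every $j$. Finally, \eqref{r1}, \eqref{r2}, the bound for $n\times\omega$ and the second identity in \eqref{alg} give $\mathcal X\le C_0(1+\cU)$.
\end{proof}

\section{Estimates for the second normal derivatives}\label{sec8}
\begin{prop}\label{second}
The following quantities are controlled:
\[
\ep\mu^\h|\na^2(\si,u)|_{\infty,m-5},\qquad \ep\mu^\h\|\na^2\si\|_{\infty,m-2},\qquad \mu^\h\|\na^2\si\|_{2,m-2}.
\]
\end{prop}

\begin{proof}
We use repeatedly that $\ep\mu^\h|\na(\si,u)|_{\infty,m-4}$ is small, by the bound for $\cF$.

\emph{The velocity.} By \eqref{mom} and \eqref{E},
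\[
(D-\mu\lambda_1b\Delta)(\ep\xi)=-bE+\ep\mu\lambda_1b\Delta(\cB u).
\]
So $f=\ep\,n\times\xi$ vanishes on $\p\Omega$, and $(D-\mu\lambda_1b\Delta)f$ is bounded in $|\cdot|_{\infty,m-5}$. Proposition \ref{TD}(iv) controls $\mu^\h|\p_nf|_{\infty,m-5}$. Next,
\[
\ep\mu^\h\na\div u=-\mu^\h Z_0\na\vr-\ep\mu^\h\na(u\cdot\na\vr)
\]
is controlled in the same norm, by Proposition \ref{theta}. Differentiating the second identity in \eqref{alg} gives the bound for $\na^2u$.

\emph{The pressure in $L^\infty$.} By \eqref{damp}, $y=\mu^\h\Delta\vr$ solves
\begin{equation}\label{y}
\ep^2\mu\lambda Dy+Py=-\mu^\h P\Delta\theta-\ep\mu^\h\rho\,\ep D\div u+\ep\mu^\h\Sigma .
\end{equation}
The right side is controlled in $|\cdot|_{m-5}$, by Proposition \ref{theta} and \eqref{epD}. For $|I|\le m-5$, the commutators $\ep^2\mu[Z^I,D]y$ and $[Z^I,P]y$ are small in $L^\infty$. Since $P\ge C_0^{-1}$, integration along particle paths controls $|y|_{\infty,m-5}$. Now use $\ep\Delta\si=\Delta\vr+\Delta\theta$ and \eqref{alg}.

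\emph{The pressure in $L^2$.} Let $|I|\le m-2$ and $s=Z^I\Delta\si$. By \eqref{damp}, (R2), (R3) and \eqref{epD},
\[
\ep^2\mu\lambda Ds+Ps=S_1+S_2,
\]
where
\[
S_1=-\rho\,\ep DZ^I\div u-[Z^I,P]\Delta\si
\]
and $S_2-\lambda\mu\,\ep DZ^I\Delta\theta$ is small in $L^2_tL^2$. By (R1), $\mu^\h[Z^I,P]\Delta\si$ is bounded in $L^\infty_tL^2$, since $ZP\in\ep\sB$. Also $\|\ep DZ^Ig\|\le C_0\|g\|_{m-1}$ for any $g$. Propositions \ref{high} and \ref{inc} thus control
\[
\ep\mu^\h\|S_1\|_{L^\infty_tL^2},\qquad \mu^\h\|S_1\|_{L^2_tL^2},\qquad \|S_2\|_{L^2_tL^2}.
\]
The energy inequality is
\[
\ep^2\mu\dt\|s\|^2+C_0^{-1}\|s\|^2\le C_0\big(\|S_1\|^2+\|S_2\|^2\big).
\]
Integrating it in time controls $\mu^\h s$ in $L^2_tL^2$. Gronwall's lemma gives
\[
\ep^2\mu\|s(t)\|^2\le\ep^2\mu\|s(0)\|^2+C_0\ep^2\mu\|S_1\|_{L^\infty_tL^2}^2+C_0\|S_2\|^2_{L^2_tL^2}\le C_0 .
\]
We pass from $\Delta\si$ to $\na^2\si$ by \eqref{alg} and Propositions \ref{high} and \ref{inc}.
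\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Each term of $\cN_T$ is controlled by one of Propositions \ref{high}, \ref{inc}, \ref{theta}, \ref{grad} and \ref{second}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec9}
We first recall the local theory, in which no uniformity is involved.

\begin{lem}[Fixed parameters]\label{local}
Fix $\ep,\mu,\kappa$ and compatible data with $\cE(0)<\infty$. There is $T>0$, depending only on the parameters and on a bound for $\cE(0)$, and a unique solution on $[0,T]$ such that
\begin{align*}
&Z^IU\in C_tH^1,\quad Z^I(u,\theta)\in L^2_tH^2\cap H^1_tL^2&&(|I|\le m-1),\\
&Z^IU\in C_tH^2,\quad Z^I(u,\theta)\in L^2_tH^3&&(|I|\le m-2).
\end{align*}
Moreover, $\cE$ is finite and continuous on $[0,T]$.
\end{lem}

\begin{proof}
The first part is the usual $H^2$ theory (see \cite{MN}, and \cite{H12} for the Navier condition) with conormal derivatives added. We recall the iteration and refer to \cite{LM} for the linear parabolic theory.

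Take $(\bar u,\bar\theta)$ in a ball of the above class, with $\bar u$ tangent and with the prescribed time derivatives at $t=0$. Solve $\p_t\vr+\bar u\cdot\na\vr=-\div\bar u$, which needs no boundary condition. Then solve the Lam\'e and heat equations for $(u,\theta)$, with the coefficient $b$ given by $\vr$, the conditions \eqref{BC}, and the first order terms evaluated at $(\vr,\bar u,\bar\theta)$. A first iterate is obtained from the same linear problems, with $b$ frozen at $t=0$ and sources having suitable Taylor coefficients.

The $H^1$ and $H^2$ estimates for $Z^I\vr$ have sources bounded in $L^2_t$, by \eqref{hardy}. For $Z_\sharp^Iu$ and $Z^I\theta$ one uses maximal $L^2$ regularity. The interior sources are bounded in $L^4_tL^2$. The boundary data are traces of $O(Z^J(u,\theta),\na Z^J(u,\theta))$ with $|J|\le m-2$, and are of lower order. The bounds for $|I|\le m-2$ are read off the equations. Hence, for small $T$, a suitable ball is preserved. The map is a contraction for the norm $C_tL^2$ on $\vr$ and $C_tL^2\cap L^2_tH^1$ on $(u,\theta)$. The same estimate gives uniqueness among solutions with $\cN_T<\infty$.

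It remains to consider the pointwise norms. The equations give $\|\na^3(u,\theta)\|_{\infty,m-3}<\infty$. By \eqref{sob}, $\na U$ is then continuous in time for $|\cdot|_{m-4}$, and $\na^2(u,\theta)$ for $|\cdot|_{m-5}$. By \eqref{y} and \eqref{alg}, the functions $Z^I\Delta\vr$ with $|I|\le m-5$ solve a linear system of transport equations with coefficients and sources in $L^\infty$. They therefore stay in $L^\infty$ and are Lipschitz along particle paths. By \eqref{alg} again, $|\na^2\si|_{m-5}$ is continuous.
\end{proof}

This regularity justifies the computations of the paper. Those of highest order are understood in weak form, with Friedrichs' lemma for the transport terms.

\begin{proof}[Proof of Theorem \ref{main}]
Take $K=2\max(C_*,M)$ and $\ep_0=T_0=\delta(K)/2$. The function $T\mapsto\cN_T$ is continuous and $\cN_0\le M$. By Proposition \ref{apriori}, it cannot reach $K$ while $T\le T_0$. Since $\cE$ stays below $K$ and the compatibility conditions hold at later times, Lemma \ref{local} continues the solution up to $T_0$. The other terms in \eqref{bound} are bounded by Lemma \ref{classes}.
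\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{Pr} implies $\kappa\le C\mu$. It also implies $\mu\le C\kappa$ for small $\kappa$, and this inequality is trivial for the other $\kappa$.

The only terms of $\cE(0)$ that do not appear in $Y$ are $\mu^\h\|\na^2\theta(0)\|_{m-3}$ and $\ep\mu^\h\|\na^2\si(0)\|_{m-2}$. The first lines of the proof of Lemma \ref{classes}(a) use neither of them, and bound $\mu\|\na^2\theta(0)\|_{m-2}$ in terms of $Y$. Fix a disc contained in $A$ on which $\mu$ is bounded below. On this disc, $\|\na^2(\theta,\ep\si)(0)\|_{m-2}$ is bounded uniformly in $\ep$.

The data do not depend on $(\mu,\kappa)$. By \eqref{S}, each $U^j(0)$ is therefore a polynomial in $(\mu,\kappa)$ of degree at most $j$. By Lagrange interpolation, the bound on the disc extends to $[0,1]^2$, up to a constant factor. Hence $\cE(0)$ is uniformly bounded, and Theorem \ref{main} applies.
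\end{proof}

\section{Appendix: the transport-diffusion equation}
In this section $\nu$ is comparable to $\mu$, the letter $b$ stands for either $1/\rho$ or $e^\theta$, and $L=D-\nu b\Delta$. By Lemma \ref{classes}, the functions
\begin{equation}\label{list}
b^{\pm1},\qquad \nu^\h\na b,\qquad \nu\na^2b,\qquad Db,\qquad \fc
\end{equation}
belong to $\sB$, and to $\sC$ if $b=e^\theta$. By Proposition \ref{high}, $|b^{\pm1}|_{m-3}+\|Zb^{\pm1}\|_{m-2}\le C_0$. We write $|f|^\p_k$ for the supremum over $[0,T]\times\p\Omega$ of $\sum_{|I|\le k}|Z^If|$. It depends only on the trace of $f$.

\begin{prop}\label{TD}
Suppose that $Lf=F+\nu^\h\div G$ and that $|(f,F,G)|_{\infty,m-5}$ is bounded.
\begin{enumerate}
\item[(i)] We have $|f|_{\infty,m-5}\le C_0\big(|f(0)|_{m-5}+|f|^\p_{m-5}\big)+o(1)$.
\item[(ii)] If $\nu^\h|\p_nf|^\p_{m-5}$ is bounded, the term $|f|^\p_{m-5}$ may be omitted in (i).
\item[(iii)] Suppose that $b=e^\theta$, that $f\in\sB$, that $\|(F,G)\|_{2,m-2}$ is bounded, and that $\nu^{1/4}Z^If$ is bounded in $L^\infty_tL^2(\p\Omega)$ for $|I|\le m-2$. Then
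\[
\|f\|_{\infty,m-2}\le C_0\big(\|f(0)\|_{m-2}+|f|_{\infty,1}+\|G\|_{2,m-2}\big)+o(1).
\]
\item[(iv)] If $G=0$, $f|_{\p\Omega}=0$ and $\nu^\h|\na f|_{\infty,m-5}$ is bounded, then
\[
\nu^\h|\p_nf|_{\infty,m-5}\le C_0\nu^\h|\p_nf(0)|_{m-5}+o(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the adapted vector fields.} For $i=0,\dots,3$ put
\[
Y_i=Z_i+a_i\Lambda,\qquad a_i=\frac{Z_ib}{2b}.
\]
Let $\cQ g$ denote any sum of terms $O(\na g)$ and $O(\na Zg)$. Outside the collar, every second derivative is of this form. Inside it, $|n|=1$ and $\p_nn=0$. Using \eqref{alg}, we find
\[
\Delta=\p_n^2+\cQ,\qquad d\,\Delta=\cQ,\qquad [\Delta,Z_i]=\cQ\ \ (i\le3),\qquad [\Delta,\Lambda]=2\Delta+\cQ .
\]
Drop the index $i$. We have $[L,Y]=[D,Y]+\nu(Yb)\Delta-\nu b[\Delta,Y]$, and $Yb-2ab=a\Lambda b=-a\,d\,\p_nb$. Hence
\begin{equation}\label{comm}
[L,Y]g=[D,Y]g-\nu a\,\p_nb\,\cQ g-\nu b\big(\cQ g+a\cQ g+2\na a\cdot\na\Lambda g+\Delta a\,\Lambda g\big).
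\end{equation}
No term $\p_n^2g$ is left.

We now keep track of the coefficients. A \emph{monomial in $g$ of weight $\le k$} is a product of a fixed coefficient, one factor $Z^{J_0}g$, and factors $Z^{J_i}c_i$ with $c_i$ in the list \eqref{list}, such that
\[
|J_0|+\sum_i(|J_i|-1)_+\le k,\qquad |J_i|\le k .
\]
Applying $Y$ or $\Lambda$ raises the weight by at most one. An expression $\bF+\nu^\h\div\bG$ is \emph{admissible of weight $k$} if $\bF$ is a sum of monomials of weight $\le k$ in $f,F,G$, and $\bG$ is a sum of such monomials in $f$ and $G$. In $\bG$, the monomials in $G$ must involve only $c_i=b^{\pm1}$.

Let $g$ be a sum of monomials in $f$ of weight $\le k$. Then \eqref{comm} is admissible of weight $k+1$. Indeed, the coefficients of $[D,Y]$ involve only $\fc$, $Z\fc$, $Db$, $ZDb$, $b^{\pm1}$ and $Zb$. In the terms containing $\na Z^Jg$, $|J|\le1$, we write
\[
\nu e\,\p_lZ^Jg=\nu^\h\p_l(\nu^\h eZ^Jg)-\nu(\p_le)Z^Jg .
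\]
Next, for a matrix $e$ that is affine in $a$ with fixed coefficients,
\[
Y\div\bG=\div(Y\bG+e\bG)+O\big((1,a,\na a)\bG\big)-\na a\cdot\Lambda\bG .
\]
So $Y$ maps admissible expressions of weight $k$ to admissible expressions of weight $k+1$, and so does $\Lambda$. For $\Lambda$ we also have, up to admissible terms of weight $k+1$,
\[
[L,\Lambda]g=-2\nu b\p_n^2g,\qquad \Lambda(\nu b\p_n^2g)=\nu b\p_n^2\Lambda g-2\nu b\p_n^2g .
\]
Put $f_{p,I}=\Lambda^pY^If$, where $Y^I$ is any product of $|I|$ of the $Y_i$. By induction,
\begin{equation}\label{fpI}
Lf_{p,I}=\bF_{p,I}+\nu^\h\div\bG_{p,I}+\nu b\sum_{i<p}\gamma_{pi}\,\p_n^2f_{i,I}.
\end{equation}
Here the $\gamma_{pi}$ are absolute constants, and the first two terms are admissible of weight $p+|I|$.

Each $f_{p,I}$ is a sum of monomials in $f$ of weight $\le p+|I|$ that involve only $b^{\pm1}$. Conversely, using $Z_i=Y_i-a_i\Lambda$ and commuting $\Lambda$ to the left, we can write $Z^Jf$ as a sum of such monomials of weight $\le|J|$, with $f_{p,I}$ in place of $Z^{J_0}f$. On $\p\Omega$ we have $f_{0,I}=Z^If$, and $f_{p,I}=0$ for $p\ge1$.

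\emph{Step 2: the pointwise inequality.} For $k=m-5$ or $k=m-2$, and a constant $0<\vartheta<1$, put
\[
W=\sum_{p+|I|\le k}\vartheta^pf_{p,I}^2 .
\]
We have $f_{p,I}=-d\,\p_nf_{p-1,I}$ and $d\,\p_n^2g=-\p_n\Lambda g+|n|^2\p_ng$. So for $i<p$,
\[
|f_{p,I}\,\p_n^2f_{i,I}|\le C|\na f_{p-1,I}|\big(|\na f_{i+1,I}|+|\na f_{i,I}|\big).
\]
Multiply \eqref{fpI} by $2\vartheta^pf_{p,I}$ and sum. The left side becomes $LW+2\nu b\sum\vartheta^p|\na f_{p,I}|^2$. The last term of \eqref{fpI} contributes at most $C\vartheta^\h\nu b\sum\vartheta^p|\na f_{p,I}|^2$, and is absorbed once $\vartheta$ is fixed small enough. The same dissipation term absorbs $\nu^\h\bG_{p,I}\cdot\na f_{p,I}$ and $\nu\na b\cdot\na W$, by Young's inequality. Writing $\bF$ and $\bG$ for the families $(\bF_{p,I})$ and $(\bG_{p,I})$, we obtain
\begin{equation}\label{bern}
DW-\nu\div(b\na W)\le C_0|\bG|^2+C_K\big(W+W^\h|\bF|\big)+\nu^\h\div S,\qquad |S|\le CW^\h|\bG| .
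\end{equation}

\emph{Step 3: proof of (i) and (ii).} Take $k=m-5$. Then $W$, $\bF$ and $\bG$ are bounded in $L^\infty$, and $W^\h$ is pointwise comparable to $\sum_{|I|\le k}|Z^If|$, with constants $C_0$. By \eqref{bern},
\begin{equation}\label{weak}
\int DW\,\varphi+\nu\int b\na W\cdot\na\varphi\le C_K\int\big(\varphi+\nu^\h|\na\varphi|\big)
\end{equation}
for all $\varphi\ge0$ that vanish on $\p\Omega$. In case (ii), $\nu^\h\p_nW$ is bounded on $\p\Omega$, because there $\p_nY^If$ involves only conormal derivatives of $f$ and $\p_nf$ of order at most $|I|$. Since $\int_{\p\Omega}\varphi\le C\int(\varphi+|\na\varphi|)$, inequality \eqref{weak} then holds for all $\varphi\ge0$.

Let $l_0$ be the supremum of $W$ at $t=0$ and, in case (i), also on $[0,T]\times\p\Omega$. We claim that $W\le l_0+C_KT^\h$, which proves (i) and (ii).

Put $\ell=(\nu T)^\h$. For $x_0\in\mathbb R^3$, let $w_{x_0}$ be the solution of $Dw=0$ with initial value $e^{-|x-x_0|/\ell}$. Since $T|\na u|_{\infty,0}$ is small, the flow of $u$ is uniformly bi-Lipschitz. Hence $|\na w_{x_0}|\le Cw_{x_0}/\ell$, and
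\[
\Theta(l)=\sup_{x_0}\frac1{T\ell^3}\iint_{\{W>l\}}w_{x_0}^2\le C .
\]
For $l\ge l_0$, take $\varphi=(W-l)_+w_{x_0}^2$ in \eqref{weak} and put $v=(W-l)_+w_{x_0}$. Since $\nu/\ell^2=1/T$, Young's inequality and Gronwall's lemma give
\[
\sup_t\|v\|^2+\nu\int_0^T\|v\|_{H^1}^2\le C_KT\ell^3\Theta(l).
\]
By the inequality $\int v^{10/3}\le C\|v\|^{4/3}\|v\|^2_{H^1}$, we deduce for $l'>l$ that
\[
(l'-l)^{10/3}\frac1{T\ell^3}\iint_{\{W>l'\}}w_{x_0}^{10/3}\le C_KT^{5/3}\Theta(l)^{5/3}.
\]
Now $w_{x_0}^2\le C\sum_{x_1\in\ell\mathbb Z^3}e^{-2|x_1-x_0|/\ell}w_{x_1}^{10/3}$, because this holds at $t=0$ and all the weights are transported. Therefore
\[
\Theta(l')\le C_K\Big(\frac{T^\h}{l'-l}\Big)^{10/3}\Theta(l)^{5/3}.
\]
Take $l_j=l_0+BT^\h(1-2^{-j})$, where $B$ is a large constant of type $C_K$. By induction $\Theta(l_j)\le C2^{-5j}$, which is Stampacchia's lemma \cite{KS}. The claim follows.

\emph{Step 4: proof of (iii).} Take $k=m-2$. Since $m\ge7$, a monomial of weight $\le m-2$ has at most two factors of order $\ge m-4$. If it has two, one of them is a coefficient of order exactly $m-4$, which is bounded in $L^4_tL^\infty$. All factors of order $\le m-5$ are bounded in $L^\infty$. So monomials in $f$ are bounded in $L^4_tL^2$, and monomials in $F$ or $G$ are bounded in $L^{4/3}_tL^2$.

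In a monomial involving only $b^{\pm1}$, every coefficient is at most $C_0$, except for one of order $m-2$. That one is at most $C_0$ in $L^2$, and multiplies a derivative of order at most one. It follows that
\begin{gather*}
\|\bF\|_{L^1_tL^2}=o(1),\qquad \|\bG\|_{L^2_tL^2}\le C_0\|G\|_{2,m-2}+o(1),\\
\|W^\h\|\le C_0\big(\|f\|_{m-2}+|f|_1\big),\qquad \|f\|_{m-2}\le C_0\big(\|W^\h\|+|f|_1\big).
\end{gather*}

Let $b_1=C_0^{-1}$ be a lower bound for $b$. Fix $t\le T$, and for $0\le s<t$ put
\[
\tau=t-s,\qquad z=\frac{d}{(\nu\tau)^\h},\qquad \psi=\Psi(z)=\int_0^ze^{-y-y^2/(4b_1)}\,dy .
\]
Then $\frac z2\Psi'+b\Psi''\le-b_1\Psi'$. Moreover, $u\cdot\na\psi=\fc_4|n|^2z\Psi'$ is bounded, and outside the collar $\tau^{-1}(1+z)\Psi'$ is bounded. Hence
\[
\p_s\psi+\div(u\psi)+\nu\div(b\na\psi)\le-b_1\tau^{-1}\Psi'+C_K\tau^{-1/2}.
\]
Multiply \eqref{bern} by $\psi$, which vanishes on $\p\Omega$, and integrate over $[0,t]\times\Omega$. The term coming from $S$ is handled by
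\[
\nu^\h|S|\,|\na\psi|\le b_1\tau^{-1}\Psi'W+C_0|\bG|^2 .
\]
As $s\to t$, $\psi$ tends to the constant $\Psi(\infty)\ge C_0^{-1}$. We obtain
\[
\int W(t)\le C_0\int W(0)+C_0\|\bG\|_{L^2_tL^2}^2+C_0\int_0^t\Big(\frac\nu{t-s}\Big)^\h\int_{\p\Omega}W\,ds+o(1).
\]
By hypothesis, the boundary term is at most $C_KT^\h$. This proves (iii).

\emph{Step 5: proof of (iv).} The function $h=\nu^\h\p_nf$ satisfies
\[
Lh=\nu^\h\p_nF+\nu^\h[D,\p_n]f+\nu^{3/2}\big(\p_nb\,\Delta f+b[\p_n,\Delta]f\big).
\]
Put the first term, and the terms containing $\na^2f$, in divergence form. This gives $Lh=F'+\nu^\h\div G'$, where $F'$ and $G'$ are linear in $F$ and $\nu^\h\na f$. Their coefficients are bounded in $|\cdot|_{\infty,m-5}$, being built from \eqref{list} and $\na u$. On $\p\Omega$ we have $Df=0$ and $\Delta f=\p_n^2f+(\div n)\p_nf$, so that
\[
\nu^\h\p_nh=-F/b-\nu(\div n)\p_nf .
\]
This is bounded in $|\cdot|^\p_{m-5}$, and (ii) applies to $h$.
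\end{proof}

\end{document}
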